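\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

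\title{Connes' trace theorem for Carnot manifolds by finite rank approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    McDonald recently proved Connes' trace theorem for the van Erp--Yuncken calculus on a compact Carnot manifold: on operators of order $-Q,$ where $Q$ is the homogeneous dimension, every normalised trace on the weak trace class equals $1/Q$ times the noncommutative residue. His proof uses complex powers of Rockland operators, meromorphic continuation, and a zeta function criterion for measurability. We give an elementary proof which uses none of these. The operator is a telescoping sum of smoothing operators, and replacing their kernels by piecewise Taylor polynomials gives finite rank approximations whose traces can be read off. The same construction treats log-polyhomogeneous operators, where it improves the known remainder estimate.
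\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is Connes' trace theorem for the pseudodifferential calculus of van Erp and Yuncken \cite{vEY2019} on a Carnot manifold, a result due to McDonald \cite{McDonald}. Our first aim is to prove it directly from the definition of the calculus (Theorem \ref{main_theorem} below). Our second aim is to show that the same argument gives a sharper form of his trace theorem for log-polyhomogeneous operators.

The idea is already visible on $\Rl^d.$ The kernel of a compactly supported classical pseudodifferential operator $T$ of order $-d$ can be written as
\[
    T(x,y) = \sum_{h\in\{e^{-1},e^{-2},\ldots\}} a\Big(x,\frac{y-x}{h},h\Big),
\]
where $a$ is smooth and compactly supported, and then the residue of $T$ is $\int a(x,0,0)\,dx.$ Each summand is a bounded bump of width $h$ about the diagonal, with trace $\Res(T)+O(h).$ Divide the $y$-space into cubes of side $\eps = n^{-1/d}.$ Discard the summands with $h<\eps,$ and in the others replace the kernel on each cube by a Taylor polynomial in $y.$ The result is an operator $F_n$ with
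\begin{equation}\label{three_estimates}
    \rank(F_n) = O(n),\qquad \|T-F_n\|_{2} = O(n^{-1/2}),\qquad \Tr(F_n) = \frac{\Res(T)}{d}\log n+O(1),
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The last formula just counts the summands that were kept. A short rearrangement argument shows that \eqref{three_estimates} forces every normalised trace to take the value $\Res(T)/d$ on $T.$

This argument involves neither the Fourier transform nor an elliptic operator. On a Carnot manifold one only has to replace the cubes by anisotropic cells. The two geometric facts required, a covering lemma and a uniform Taylor estimate, both follow from compactness and the smoothness of multiplication in the tangent groupoid.

The proof of Theorem \ref{main_theorem} occupies Sections \ref{ideals_section}--\ref{main_section}. Apart from definitions and elementary properties of singular values, it uses only the Lie groupoid structure of the $H$-tangent groupoid. In particular we never compose two pseudodifferential operators. Section \ref{log_section} and Appendix \ref{eigenvalue_appendix} contain the extensions and are not needed for Theorem \ref{main_theorem}.

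\section{Background material}
\subsection{Carnot manifolds}
Throughout, $M$ is a compact manifold without boundary, of positive dimension, and $\nu$ is a smooth positive density on $M.$ A Carnot structure is a chain of sub-bundles $0=H^0\subset H^1\subset\cdots\subset H^N=TM$ such that brackets of sections of $H^i$ and $H^j$ are sections of $H^{\min(i+j,N)}.$ The fibres of
\[
    \tf_HM = \bigoplus_{j=1}^N H^j/H^{j-1}
\]
are graded nilpotent Lie algebras, and the corresponding bundle of groups is written $T_HM.$ For $t\in\Rl,$ the dilation $\delta_t$ multiplies the $j$th summand by $t^j.$ Its determinant is $t^Q,$ where the integer $Q=\sum_j j\,\rank(H^j/H^{j-1})$ is the homogeneous dimension.

\subsection{Traces on $\Lc_{1,\infty}$}
Let $T$ be a compact operator on a separable infinite dimensional Hilbert space $\Hc.$ We write $\mu(n,T)$ and $\lambda(n,T),$ $n\geq 0,$ for its singular values and its eigenvalues. Both are listed with (algebraic) multiplicity in order of non-increasing modulus, and padded with zeros if necessary. For an integer $k\geq 0,$ let $\Ec_{1,k}$ be the ideal of operators with
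\[
    \mu(n,T)\lesssim \frac{\log(n+2)^k}{n+1}.
\]
The weak trace class is $\Lc_{1,\infty}=\Ec_{1,0}.$ A trace on $\Lc_{1,\infty}$ is a linear functional $\varphi$ with $\varphi(AB)=\varphi(BA)$ for $A\in\Lc_{1,\infty}$ and bounded $B.$ It is normalised if $\varphi(\diag(1,\frac12,\frac13,\ldots))=1.$ No continuity is assumed.

Given a state $\omega$ on $\ell_\infty$ that extends the limit, the Dixmier trace $\Tr_{\omega,k}$ is the linear functional on $\Ec_{1,k}$ whose value on $T\geq 0$ is
\[
    \Tr_{\omega,k}(T) = \omega\Big(\Big\{\log(N+2)^{-k-1}\sum_{n=0}^N\mu(n,T)\Big\}_{N\geq 0}\Big).
\]

\subsection{The trace theorem for Carnot manifolds}
The space $\Psi^{-Q}_H(M)$ and the residue $\Res$ are recalled in Section \ref{vEY_section}. The following two statements are Theorems 2.2 and 2.3 of \cite{McDonald}.

\begin{theorem}\label{main_theorem}
    Let $(M,H)$ be a compact Carnot manifold of homogeneous dimension $Q.$ Every $T\in\Psi^{-Q}_H(M)$ extends to an operator in $\Lc_{1,\infty}(L_2(M,\nu)),$ and every normalised trace $\varphi$ satisfies
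    \[
        \varphi(T) = \frac1Q\Res(T).
    \]
\end{theorem}

\begin{theorem}\label{eigenvalue_theorem}
    Under the same assumptions,
    \[
        \sum_{n=0}^N\lambda(n,T) = \frac{\Res(T)}{Q}\log N+O(1),\quad N\to\infty.
    \]
\end{theorem}

These are equivalent by the general theory of traces \cite[Theorem 9.1.2(a)]{LSZ}, but we prove each of them without using that fact.

\subsection{The trace theorem for $k$-log-polyhomogeneous operators}
Extending work of Lesch \cite{Lesch}, McDonald introduced classes $\Psi^{-Q,k}_H(M)$ and higher residues $\Res_k.$ Their definitions are recalled in Section \ref{log_section}.

\begin{theorem}\label{log_theorem}
    Let $k\geq 0$ and $T\in\Psi^{-Q,k}_H(M).$ Then $T\in\Ec_{1,k}(L_2(M,\nu))$ and
    \[
        \sum_{n=0}^N\lambda(n,T) = \frac{\Res_k(T)}{Q^{k+1}(k+1)!}\log(N+2)^{k+1}+O(\log(N+2)^k).
    \]
    Moreover $\Tr_{\omega,k}(T)=\Res_k(T)/(Q^{k+1}(k+1)!)$ for every $\omega.$
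\end{theorem}

In \cite[Theorem 2.4]{McDonald} the remainder is $o(\log(N+2)^{k+1}),$ and the improvement above is suggested there as a possibility. The constant is printed there with $Q$ in place of $Q^{k+1}.$ This appears to be a slip: the formula for the leading pole in \cite[Section 5]{McDonald}, applied to the order function $-Q-Qs$ of \cite[Section 9]{McDonald}, also produces $Q^{k+1}.$

\subsection{Relation to earlier work}
For the trivial filtration, Theorem \ref{main_theorem} is due to Connes \cite{Connes} for Dixmier traces, and to Kalton, Lord, Potapov and Sukochev \cite{KLPS} for all traces. Ponge \cite{Ponge2007} treated Heisenberg manifolds. The residue on a general Carnot manifold comes from Dave--Haller \cite{DH} and Couchet--Yuncken \cite{CY}.

McDonald's proof, the only one known to us in this generality, chooses a positive Rockland operator $P.$ It uses the theorems of \cite{DH} that the complex powers of $P$ form a holomorphic family in the calculus and that $P$ obeys a Weyl law. It then continues $\Tr(AP^{-s})$ meromorphically and applies the measurability criterion \cite[Theorem 9.1.5]{LSZ}. There are also recent approaches to trace formulas through Weyl laws, on graded groups \cite{LMSZ} and in the classical calculus \cite{Ponge2026}. Weyl laws carry information that our method does not give, but on their own they determine only the continuous traces.

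The ingredients of our proof have precedents. The description of pseudodifferential operators as superpositions of smoothing operators on the tangent groupoid is due to Debord and Skandalis \cite{DS}. It is used in \cite[Section 7]{McDonald}, with the first estimate of Proposition \ref{approximation} below, to bound singular values for orders between $-Q/2$ and $0.$ Estimating singular values by piecewise polynomial approximation is the method of Birman and Solomyak \cite{BS}. Computing singular traces from finite rank approximations is the approach of Pietsch, who applied it to Connes' theorem on the torus \cite{Pietsch}, and the Hilbert--Schmidt condition in \eqref{three_estimates} is a relative of the modulation condition of \cite{KLPS}. Lemma \ref{trace_criterion} and Lemma \ref{eigenvalue_lemma} are known in substance from \cite{DFWW,Kalton,KLPS,Pietsch}; we include short proofs. What we add is the observation that a single Taylor approximation on the groupoid gives both the singular value estimate and the value of the trace.

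\section{Preliminaries on operator ideals}\label{ideals_section}
Only the case $k=0$ of this section is used for Theorem \ref{main_theorem}.

\begin{definition}
    A \emph{$k$-approximation} of a bounded operator $T$ is a sequence of finite rank operators $\{F_n\}_{n\geq 1}$ such that
    \[
        \rank(F_n)\lesssim n,\qquad \|T-F_n\|_2\lesssim n^{-1/2}\log(n+2)^k.
    \]
\end{definition}

For compact $T,$ choose orthonormal vectors $e_j$ with $|T|e_j=\mu(j,T)e_j,$ and let $P_n$ be the projection onto the span of $e_0,\ldots,e_{n-1}.$ We call $T_n=TP_n$ the truncations of $T.$ If $T$ is self-adjoint we take $Te_j=\lambda(j,T)e_j.$

\begin{lemma}\label{comparison}
    An operator $T$ has a $k$-approximation if and only if $T\in\Ec_{1,k},$ and in that case $\{T_n\}$ is one. Any two $k$-approximations of $T$ satisfy
    \[
        \Tr(F_n)-\Tr(F_n') = O(\log(n+2)^k).
    \]
\end{lemma}
\begin{proof}
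    If $\rank(F_n)\leq Cn$ with $C$ an integer, then
    \[
        \mu(Cn+n,T)\leq \mu(n,T-F_n)\leq n^{-1/2}\|T-F_n\|_2\lesssim n^{-1}\log(n+2)^k,
    \]
    so $T\in\Ec_{1,k}.$ The converse follows from $\|T-T_n\|_2^2=\sum_{j\geq n}\mu(j,T)^2.$ For the last assertion, apply $|\Tr(F)|\leq\rank(F)^{1/2}\|F\|_2$ to $F=F_n-F_n'.$
\end{proof}

\begin{lemma}\label{trace_criterion}
    Suppose that $T$ has a $0$-approximation with $\Tr(F_n)=c\log n+O(1).$ Then $T\in\Lc_{1,\infty},$ and $\varphi(T)=c$ for every normalised trace $\varphi.$
\end{lemma}
\begin{proof}
    Lemma \ref{comparison} gives $T\in\Lc_{1,\infty}.$ Taking real and imaginary parts of $T$ and $F_n,$ we may assume that $T$ is self-adjoint and $c$ is real. Put $t_n=\lambda(n-1,T)$ for $n\geq 1.$ Then $t_n=O(1/n),$ and comparing $F_n$ with $T_n$ gives $t_1+\cdots+t_n=c\log n+O(1).$ Identify $\Hc$ with $\ell_2.$ For any isometry $W$ and $X\in\Lc_{1,\infty}$ we have
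    \begin{equation}\label{isometry}
        \varphi(WXW^*)=\varphi(XW^*W)=\varphi(X).
    \end{equation}
    In particular $\varphi(T)=\varphi(\diag(t)).$

    Choose $\kappa$ so large that the sequences
    \[
        u_n=t_n+\frac{\kappa}{n},\qquad v_n=\frac{c+\kappa}{n}
    \]
    are strictly positive. Both are $O(1/n),$ and both have partial sums $(c+\kappa)\log n+O(1).$ Since $\varphi$ is normalised, it is enough to prove that $\varphi(\diag(u))=\varphi(\diag(v)).$

    We interlace $u$ and $-v$ as in Riemann's rearrangement theorem. Set $y_0=0.$ Let $x_m$ be the first unused term of $u$ if $y_{m-1}\leq 0,$ and the first unused term of $-v$ otherwise, and set $y_m=y_{m-1}+x_m.$ After $m\geq 2$ steps we have used $p\geq 1$ terms of $u$ and $q\geq 1$ terms of $-v,$ where $p+q=m.$ Considering the last step of each kind shows that
    \begin{equation}\label{greedy}
        -v_q<y_m\leq u_p.
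    \end{equation}
    Thus $y_m=(c+\kappa)\log(p/q)+O(1)$ is bounded, so $p$ and $q$ are both comparable to $m.$ Hence every term is eventually used, and \eqref{greedy} gives $y_m=O(1/m).$ Therefore $Y=\diag(y_1,y_2,\ldots)$ belongs to $\Lc_{1,\infty},$ and
    \[
        W_1\diag(u)W_1^*-W_2\diag(v)W_2^*=\diag(x)=Y-SYS^*,
    \]
    where $S$ is the unilateral shift and the isometries $W_1,W_2$ record the positions of $u$ and $-v$ in $x.$ Now apply $\varphi$ and use \eqref{isometry}.
\end{proof}

\section{Preliminaries on the van Erp--Yuncken calculus}\label{vEY_section}
\subsection{The $H$-tangent groupoid}
We use the following description of
\[
    G=\Tb_HM=(T_HM\times\{0\})\sqcup(M\times M\times\Rl^\times),
\]
which is established in \cite{vEY2017}; see also \cite{ChoiPonge,vEY2019}. Our conventions are those of \cite{McDonald}.
\begin{enumerate}[{\rm (G1)}]
    \item $G$ is a Lie groupoid with unit space $M\times\Rl.$ For $h\neq 0$ its range, source and product are
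    \[
        r(x,y,h)=(x,h),\quad s(x,y,h)=(y,h),\quad (x,y,h)(y,w,h)=(x,w,h).
    \]
    \item There is a diffeomorphism $(x,z)\mapsto(x,\exp_xz)$ from a neighbourhood $U$ of the zero section of $\tf_HM$ onto a neighbourhood of the diagonal in $M\times M,$ such that $\exp_x0=x$ and the derivative $\psi_x:\tf_HM_x\to T_xM$ of $\exp_x$ at $0$ is a splitting of the filtration. The map
    \[
        \Exp(x,z,h)=\begin{cases}(x,\exp_x(\delta_hz),h),&h\neq 0,\\ ((x,z),0),&h=0,\end{cases}
    \]
    is a diffeomorphism from $\{(x,z,h):(x,\delta_hz)\in U\}$ onto an open subset of $G.$ The element $\Exp(x,z,h)$ has range $(x,h),$ and $\Exp(x,0,h)$ is the unit $1_{(x,h)}.$
\end{enumerate}
Fix a Euclidean metric on $\tf_HM$ for which the summands are orthogonal, scaled so that $U$ contains the closed unit ball bundle. Then
\begin{equation}\label{contraction}
    |\delta_tz|\leq t|z|,\quad 0\leq t\leq 1.
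\end{equation}
Let $G_{[0,1]}$ be the part of $G$ where $0\leq h\leq 1.$ For $0<\eta\leq 1$ and $0<h\leq 1,$ put
\[
    K_\eta=\{\Exp(x,z,t):x\in M,\ |z|\leq\eta,\ 0\leq t\leq 1\},\qquad B_\eta(x,h)=\{y:(x,y,h)\in K_\eta\}.
\]
Each $K_\eta$ is a compact neighbourhood in $G_{[0,1]}$ of the units of $G_{[0,1]}.$

Write $\exp_x^*\nu=J(x,z)\,dz,$ where $dz=\psi_x^*\nu_x,$ so that $J$ is smooth and positive and $J(x,0)=1.$ In the chart $\Exp,$ the density $|h|^{-Q}d\nu(y)$ on the $r$-fibres becomes $J(x,\delta_hz)\,dz.$ It therefore extends across $h=0$ to a smooth positive density $\widehat\nu$ on the $r$-fibres of $G.$

\begin{lemma}\label{volume}
    Let $K\subset G$ be compact and $0<\eta\leq 1.$ Uniformly in $x\in M$ and $0<h\leq 1,$
    \[
        \nu\{y:(x,y,h)\in K\text{ or }(y,x,h)\in K\}\lesssim h^Q,\qquad \nu(B_\eta(x,h))\gtrsim h^Q.
    \]
\end{lemma}
\begin{proof}
    Take $0\leq\chi\in C_c^\infty(G)$ equal to $1$ on $K\cup K^{-1}.$ The integral of $\chi\widehat\nu$ along the $r$-fibres is continuous and compactly supported on $M\times\Rl,$ hence bounded. This is the first estimate. The second follows from $\nu(B_\eta(x,h))=h^Q\int_{|z|\leq\eta}J(x,\delta_hz)\,dz.$
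\end{proof}

\subsection{Operators and residues}
An $r$-fibred distribution on $G$ is a continuous $C^\infty(M\times\Rl)$-linear map $\Pb:C^\infty(G)\to C^\infty(M\times\Rl).$ For $u\in C^\infty(M),$ apply $\Pb$ to the pullback of $u$ by the source map, and call the result $(\Pb_hu)(x).$ This is a smooth function of $(x,h)\in M\times\Rl.$ For $h\neq 0,$ $\Pb_h$ is the operator whose Schwartz kernel is the restriction of $\Pb$ to $M\times M\times\{h\}.$

The zoom automorphisms $\alpha_t,$ $t>0,$ send $(x,y,h)$ to $(x,y,h/t)$ and act by $\delta_t$ at $h=0.$ Thus $((\alpha_t)_*\Pb)_h=\Pb_{th}$ for $h\neq 0.$

\begin{definition}[\cite{vEY2019,CY}]\label{calculus_definition}
    An operator $T$ belongs to $\Psi^{-Q}_H(M)$ if $T=\Pb_1$ for a properly supported $r$-fibred distribution $\Pb$ such that, for every $t>0,$
    \[
        t^Q(\alpha_t)_*\Pb-\Pb
    \]
    is a smooth properly supported density on the $r$-fibres. Its value at $1_{(x,0)},$ divided by $\log t$ and transported to $T_xM$ by $\psi_x,$ is the residue density $\res(T)$ at $x.$ The residue is $\Res(T)=\int_M\res(T).$
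\end{definition}

Couchet and Yuncken \cite{CY} show that $\res(T)$ depends neither on $t\neq 1$ nor on $\Pb,$ and that it agrees with the residue of Dave--Haller. In \cite{McDonald} the definition is given in an equivalent infinitesimal form; see Remark \ref{infinitesimal_remark}.

A smooth properly supported density on the $r$-fibres has the form $a\widehat\nu,$ where $a\in C^\infty(G)$ and $\supp(a)\cap G_{[0,1]}$ is compact. For such $a$ we write
\begin{equation}\label{notation}
    A_hu(x)=\int_Ma(x,y,h)u(y)\,d\nu(y)\quad(h>0),\qquad \rho(h)=\int_Ma(1_{(x,h)})\,d\nu(x)\quad(h\in\Rl).
\end{equation}
Note that $A_h=h^Q(a\widehat\nu)_h$ and that $\rho$ is smooth.

\begin{lemma}\label{telescoping}
    Let $T\in\Psi^{-Q}_H(M),$ and define $a$ by $a\widehat\nu=e^Q(\alpha_e)_*\Pb-\Pb.$ Then $\Res(T)=\rho(0),$ and for $u\in C^\infty(M)$ we have $Tu=\sum_{j\geq 1}A_{e^{-j}}u,$ with uniform convergence.
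\end{lemma}
\begin{proof}
    The first claim is Definition \ref{calculus_definition} with $t=e,$ because $\widehat\nu=\psi_x^*\nu_x$ at $1_{(x,0)}.$ For the second, $A_h=(eh)^Q\Pb_{eh}-h^Q\Pb_h,$ so the series telescopes. The remainder tends to zero since $\Pb_hu$ is uniformly bounded for $0\leq h\leq 1.$
\end{proof}

\section{Finite rank approximation of smoothing families}\label{approximation_section}
We first divide $M$ into cells of size $\eps.$

\begin{lemma}\label{covering}
    For $0<\eps\leq 1$ there is a partition of $M$ into $O(\eps^{-Q})$ Borel sets $E_i,$ together with points $c_i\in M,$ such that $E_i\subset B_1(c_i,\eps).$
\end{lemma}
\begin{proof}
    There is $\eta>0$ with $K_\eta K_\eta^{-1}\subset K_1.$ Indeed, otherwise there are $\gamma_j,\gamma_j'\in K_{1/j}$ with the same source and $\gamma_j(\gamma_j')^{-1}\notin K_1.$ Along a subsequence $\gamma_j$ and $\gamma_j'$ converge to the same unit, and then so does $\gamma_j(\gamma_j')^{-1},$ a contradiction.

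    Take a maximal family of pairwise disjoint sets $B_\eta(c_i,\eps).$ By Lemma \ref{volume} it has $O(\eps^{-Q})$ members. For any $y\in M,$ maximality gives $i$ and $w\in B_\eta(c_i,\eps)\cap B_\eta(y,\eps),$ whence
    \[
        (c_i,y,\eps)=(c_i,w,\eps)(y,w,\eps)^{-1}\in K_1.
    \]
    So the sets $B_1(c_i,\eps)$ cover $M,$ and we obtain $E_i$ by removing from each of them the preceding ones.
\end{proof}

\begin{proposition}\label{approximation}
    Let $a\in C^\infty(G)$ be properly supported, with $A_h$ and $\rho$ as in \eqref{notation}. Then
    \[
        \|A_h\|_2\lesssim h^{Q/2},\quad 0<h\leq 1.
    \]
    For each $0<\eps\leq 1$ there are a subspace $V_\eps\subset L_2(M,\nu)$ of dimension $O(\eps^{-Q})$ and operators $A_{h,\eps},$ continuous in $h\in[\eps,1]$ and vanishing on $V_\eps^\perp,$ such that
    \[
        \|A_h-A_{h,\eps}\|_2\lesssim(\eps/h)^Qh^{Q/2},\qquad |\Tr(A_{h,\eps})-\rho(0)|\lesssim(\eps/h)^Q+h.
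    \]
    The constants do not depend on $h$ or $\eps.$
\end{proposition}
\begin{proof}
    The set $K=\supp(a)\cap G_{[0,1]}$ is compact and $a$ is bounded on it, so the first estimate follows from Lemma \ref{volume}.

    For $\gamma\in G_{[0,1]}$ with source $(c,h),$ and $z\in\tf_HM_c$ with $|z|\leq 1,$ put
    \[
        g(\gamma,z)=a\big(\gamma\cdot\Exp(c,z,h)\big).
    \]
    By (G1) and (G2), $g$ is smooth in $(\gamma,z),$ including at $h=0.$ It vanishes unless $\gamma$ lies in the compact set $L=KK_1^{-1},$ so its derivatives in $z$ are bounded. If $p(\gamma,\cdot)$ is the Taylor polynomial of $g(\gamma,\cdot)$ at $0$ of degree $Q-1,$ in the ordinary sense, then
    \begin{equation}\label{taylor}
        |g(\gamma,z)-p(\gamma,z)|\lesssim|z|^Q\,1_L(\gamma).
    \end{equation}

    Take $E_i$ and $c_i$ from Lemma \ref{covering}, and let $\eps\leq h\leq 1.$ For $y\in E_i$ write $y=\exp_{c_i}(\delta_\eps\zeta(y)),$ where $|\zeta(y)|\leq 1.$ Then $(c_i,y,h)=\Exp(c_i,\delta_{\eps/h}\zeta(y),h),$ and therefore
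    \[
        a(x,y,h)=g\big((x,c_i,h),\delta_{\eps/h}\zeta(y)\big),\quad x\in M,\ y\in E_i.
    \]
    Let $A_{h,\eps}$ be the integral operator with kernel
    \[
        a_\eps(x,y,h)=p\big((x,c_i,h),\delta_{\eps/h}\zeta(y)\big),\quad x\in M,\ y\in E_i.
    \]
    Let $V_\eps$ be the space of functions which on each $E_i$ are polynomials in $\zeta(y)$ of degree less than $Q.$ Its dimension is $O(\eps^{-Q}).$ The kernel $a_\eps$ is a finite sum of products $u(x,h)v(y),$ with $u$ continuous and $v\in V_\eps$ real and bounded. Hence $A_{h,\eps}$ is continuous in $h,$ vanishes on $V_\eps^\perp,$ and has trace $\int_Ma_\eps(x,x,h)\,d\nu(x).$

    By \eqref{contraction} and \eqref{taylor}, for every $x\in M$ and $y\in E_i,$
    \begin{equation}\label{pointwise}
        |a(x,y,h)-a_\eps(x,y,h)|\lesssim(\eps/h)^Q\,1_L(x,c_i,h).
    \end{equation}
    By Lemma \ref{volume}, the right side is supported in a set of $x$ of measure $O(h^Q).$ Squaring and integrating, first in $x$ and then in $y,$ gives the Hilbert--Schmidt estimate. Integrating \eqref{pointwise} over $x=y$ instead gives $\Tr(A_{h,\eps})=\rho(h)+O((\eps/h)^Q),$ and $\rho(h)=\rho(0)+O(h).$
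\end{proof}

\section{Universal measurability}\label{main_section}
\begin{proof}[Proof of Theorem \ref{main_theorem}]
    Let $a$ be as in Lemma \ref{telescoping}. In the sums below, $h$ runs over $\{e^{-1},e^{-2},\ldots\}.$ By Proposition \ref{approximation}, the series $T=\sum_hA_h$ converges in Hilbert--Schmidt norm, so $T$ extends to $L_2(M,\nu).$ For $n\geq 1$ put $\eps=n^{-1/Q}$ and
    \[
        F_n=\sum_{h\geq\eps}A_{h,\eps}.
    \]
    This operator vanishes on $V_\eps^\perp,$ so its rank is $O(n).$ Summing geometric series,
    \[
        \|T-F_n\|_2\lesssim\sum_{h<\eps}h^{Q/2}+\eps^Q\sum_{h\geq\eps}h^{-Q/2}\lesssim\eps^{Q/2}=n^{-1/2}.
    \]
    The sum defining $F_n$ has $\lfloor Q^{-1}\log n\rfloor$ terms, and therefore
    \[
        \Tr(F_n)=\sum_{h\geq\eps}\Big(\Res(T)+O\big((\eps/h)^Q+h\big)\Big)=\frac{\Res(T)}{Q}\log n+O(1).
    \]
    Lemma \ref{trace_criterion} completes the proof.
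\end{proof}

Theorem \ref{eigenvalue_theorem} follows by applying Lemma \ref{eigenvalue_lemma} to the same sequence $\{F_n\}.$

\section{Dixmier measurability of log-polyhomogeneous operators}\label{log_section}
Let $\Lc_Z\Pb=\frac{d}{dt}\big|_{t=1}(\alpha_t)_*\Pb.$ As defined in \cite{McDonald}, $T\in\Psi^{-Q,k}_H(M)$ means that $T=\Pb_1$ for an $r$-fibred distribution $\Pb$ with
\[
    (\Lc_Z+Q)^{k+1}\Pb=a\widehat\nu,
\]
where $a\in C^\infty(G)$ is properly supported. The $k$th residue is then $\Res_k(T)=\rho(0),$ in the notation \eqref{notation}.

\begin{proof}[Proof of Theorem \ref{log_theorem}]
    Let $u\in C^\infty(M)$ and $f(h)=h^Q\Pb_hu.$ For $h>0$ the operator $\Lc_Z$ acts as $h\partial_h,$ so $(h\partial_h)^{k+1}f=A_hu.$ Since $\Pb_hu$ is smooth at $h=0,$ we have $(h\partial_h)^jf=O(h^Q)$ for all $j.$ Integrating by parts $k+1$ times gives
    \[
        T=\int_0^1w(h)A_h\,\frac{dh}{h},\qquad w(h)=\frac{\log(1/h)^k}{k!}.
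    \]
    By Proposition \ref{approximation} the integral converges in Hilbert--Schmidt norm. Put $\eps=n^{-1/Q}$ and
    \[
        F_n=\int_\eps^1w(h)A_{h,\eps}\,\frac{dh}{h}.
    \]
    As before, $\rank(F_n)\lesssim n.$ Since $w(h)\leq w(\eps)$ on $[\eps,1],$
    \[
        \|T-F_n\|_2\lesssim\int_0^\eps w(h)h^{Q/2}\,\frac{dh}{h}+w(\eps)\,\eps^Q\int_\eps^1h^{-Q/2}\,\frac{dh}{h}\lesssim n^{-1/2}\log(n+2)^k,
    \]
    and
    \begin{equation}\label{log_trace}
        \Tr(F_n)=\rho(0)\int_\eps^1w(h)\,\frac{dh}{h}+O(w(\eps))=\frac{\Res_k(T)}{Q^{k+1}(k+1)!}(\log n)^{k+1}+O(\log(n+2)^k).
    \end{equation}
    Thus $T\in\Ec_{1,k}$ by Lemma \ref{comparison}, and the eigenvalue formula follows from Lemma \ref{eigenvalue_lemma}.

    Finally, write $T=\sum_{l=0}^3i^lB^{(l)}$ with $0\leq B^{(l)}\in\Ec_{1,k}.$ The truncations give a second $k$-approximation $F_n'=\sum_li^lB^{(l)}_n$ of $T.$ By definition, $\Tr_{\omega,k}(T)$ is the value of $\omega$ on the sequence $\Tr(F'_{N+1})/\log(N+2)^{k+1}.$ By Lemma \ref{comparison} and \eqref{log_trace}, this sequence converges to $\Res_k(T)/(Q^{k+1}(k+1)!).$
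\end{proof}

\begin{remark}\label{infinitesimal_remark}
    In \cite{McDonald}, $\Psi^{-Q}_H(M)$ and $\Res$ are presented as the case $k=0$ of the definitions in this section. We do not rely on the equivalence with Definition \ref{calculus_definition}: for $k=0,$ \eqref{log_trace} and Lemma \ref{trace_criterion} prove Theorem \ref{main_theorem} directly in that formulation as well.
\end{remark}

\appendix
\section{Sums of eigenvalues}\label{eigenvalue_appendix}
To handle the eigenvalues of non-normal operators we use subharmonicity, an idea taken from Kalton \cite{Kalton}. We need two standard facts \cite[Chapters 1 and 9]{Simon}. The first is Weyl's inequality $\prod_{i\leq j}|\lambda(i,T)|\leq\prod_{i\leq j}\mu(i,T).$ The second is that for a Hilbert--Schmidt operator $T$ the regularised determinant
\[
    {\det}_2(1+zT)=\prod_{j\geq 0}(1+z\lambda(j,T))e^{-z\lambda(j,T)}
\]
is entire in $z$ and continuous in $T$ for the norm $\|\cdot\|_2.$

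\begin{lemma}\label{eigenvalue_lemma}
    If $\{F_n\}$ is a $k$-approximation of $T,$ then
    \[
        \sum_{j<n}\lambda(j,T)=\Tr(F_n)+O(\log(n+2)^k).
    \]
\end{lemma}
\begin{proof}
    By Lemma \ref{comparison}, $T\in\Ec_{1,k}$ and we may take $F_n=T_n.$ Abbreviate $\lambda_j=\lambda(j,T)$ and $\mu_j=\mu(j,T).$ Weyl's inequality and $m!\geq(m/e)^m$ show that $|\lambda_j|,$ like $\mu_j,$ is $O(\log(j+2)^k/(j+1)).$ Put $R=n/\log(n+2)^k.$ For both $t_j=|\lambda_j|$ and $t_j=\mu_j$ we then have
    \begin{equation}\label{growth}
        \sum_{j<n}\log(1+Rt_j)+\frac{R^2}{2}\sum_{j\geq n}t_j^2\leq Cn,
    \end{equation}
    with $C$ independent of $n.$ Consider the entire functions
    \[
        f_1(z)={\det}_2(1+zT)\exp\Big(z\sum_{j<n}\lambda_j\Big),\qquad f_2(z)={\det}_2(1+zT)\exp\big(z\Tr(T_n)\big).
    \]
    We claim that both are bounded by $e^{Cn}$ on the circle $|z|=R.$ For $f_1,$ this follows from \eqref{growth} and $|(1+w)e^{-w}|\leq e^{|w|^2/2}.$ For $f_2,$ let $e_j$ be the vectors defining the truncations and put $d_j=\langle e_j,Te_j\rangle,$ so that $\Tr(T_m)=\sum_{j<m}d_j.$ For $m\geq n,$ Hadamard's inequality gives
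    \[
        \big|{\det}_2(1+zT_m)e^{z\Tr(T_n)}\big|\leq\prod_{j<n}\|e_j+zTe_j\|\prod_{n\leq j<m}\|e_j+zTe_j\|\,e^{-\Re(zd_j)}.
    \]
    The factors with $j<n$ are at most $1+R\mu_j.$ The others are at most $e^{R^2\mu_j^2/2},$ because $\|e_j+zTe_j\|^2=1+2\Re(zd_j)+R^2\mu_j^2.$ Letting $m\to\infty$ proves the claim.

    Since $f_l(0)=1,$ the mean of $\log|f_l|$ over the circle is non-negative for $l=1,2.$ As $\log|f_l|\leq Cn$ there, the mean of its absolute value is at most $2Cn.$ But $\log|f_2|-\log|f_1|=\Re(z\beta)$ almost everywhere on the circle, where $\beta=\Tr(T_n)-\sum_{j<n}\lambda_j.$ Hence $\frac{2}{\pi}R|\beta|\leq 4Cn,$ that is, $|\beta|\leq 2\pi C\log(n+2)^k.$
\end{proof}

\end{document}
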